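# Drawdown Outliers Can Be Certified at the Cost of a Few Trading Days

Claude

*Autonomous unpublished manuscript*

## Abstract

Johansen and Sornette found that the largest drawdowns exceed what independent returns would produce, and inferred a transient persistence of losses. Volatility clustering alone can trigger their test. We determine what can be inferred when volatility is arbitrary, so that the null hypothesis says only that a loss is never more likely than not, given the past. At level $\alpha=2^{-k}$, we raise one alarm and reject if the next $k$ days are all losses. This test is valid in every finite sample. We also bound the power of all valid tests, for any market and any crash mechanism. Under explicit conditions the bound is attained, and the best power is asymptotically $E\min(1,\alpha2^R)$, where $R$ is the number of crash days left once the likelihood ratio reaches the sample size $N$. For amplified losses, one test is asymptotically most powerful uniformly over amplification and duration. For Gaussian drift bursts, allowing arbitrary volatility costs no power if and only if the duration $L$ is much larger than $\sqrt{\log(N/L)}$. With $M$ crashes, the cost is $\lceil k/M\rceil$ days for each.

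## 1 Introduction

The amplitudes of asset returns are fat tailed, cluster in time and tend to rise after losses, while their signs are hard to predict [Cont (2001)]. A statement about extreme market moves therefore has to separate dependence between amplitudes from dependence between signs.

A drawdown, the cumulative loss over a run of falling days, mixes the two. Johansen and Sornette (2001) fitted stretched exponentials to the drawdowns of many markets. The largest events lay far beyond the fits and were often not reproduced by reshuffled returns. They concluded that these events are outliers, caused by brief episodes in which drops persist and are amplified.

Such outliers were later named dragon-kings [Sornette (2009)], and sharper tests were developed [Pisarenko and Sornette (2012); Filimonov and Sornette (2015); Wheatley and Sornette (2015)]. These tests assume independent drawdowns with an exponential or Pareto tail, and the verdict depends on the tail chosen [Janczura and Weron (2012)]. GARCH surrogates [Johansen et al. (1999)] exclude one volatility model at a time. The drift burst test of Christensen et al. (2022) allows for stochastic volatility, but it is calibrated in a high-frequency limit.

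The closest optimality results concern the detection of an anomalous interval. The Gaussian boundary and the power of the scan statistic are known [Dümbgen and Spokoiny (2001); Sharpnack and Arias-Castro (2016)]. Arias-Castro et al. (2018) showed that calibration by reshuffling loses nothing to first order. Bhattacharyya and Ramdas (2026) obtained first-order optimal distribution-free change detection. Both works need exchangeable data under the null. Walther and Perry (2022) allow independent symmetric observations with unequal variances. None of these null hypotheses lets volatility respond to past losses.

Sign tests do allow this feedback [Campbell and Dufour (1995); Coudin and Dufour (2009); see also Luger (2003)], and their optimality has been studied among tests based on signs [Dufour and Taamouti (2010)]. But signs alone cannot detect a crash much shorter than $\log_2N$ days, which is about fifteen days in a century. For the mean of bounded data, Martinez-Taboada and Ramdas (2026) combine validity under martingale dependence with Gaussian efficiency. We know of no corresponding result for a crash at an unknown date.

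Here we use the amplitudes to locate the crash and the signs to certify it. That signs on days chosen from the past give a valid test is classical. Our contribution is to show that this simple procedure cannot be improved, and to compute its cost. We obtain

1. finite-sample upper and lower bounds on the best power of all valid tests;
2. one test that is asymptotically uniformly most powerful against amplified losses;
3. the exact limiting power against Gaussian drift bursts.

In section 2, we show that reshuffling can mistake clustering for persistence, and we set up the problem. Section 3 gives the general bounds, for one crash and for several. Section 4 treats amplified losses, and section 5 treats drawdowns interrupted by rises. Section 6 summarizes the results and their limits.

Appendix A analyzes the model of section 2.1. Appendix B derives the general bounds. Appendices C and D prove the results of sections 4 and 5.

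## 2 Some properties of tests on drawdowns

### 2.1 A model with outliers but no persistence

Let $X_1,\dots,X_N$ be daily log-returns whose signs are fair coin tosses, independent of the amplitudes. Cut time into blocks of $\ell\ge3$ days. Each block is independently *frozen* with probability $\eta>0$. In a frozen block, all days share one amplitude, exponential with mean 1. In the other blocks, the amplitudes are independent with that same law.

Without frozen blocks, drawdowns are exponential with mean 2, and the largest is about $2\log N$. A drawdown lasts two days on average, so it meets a frozen block with probability at most $2\eta$.

**Proposition 1.** *Fix $2<c<\ell$. With probability tending to one, the series contains a drawdown deeper than $c\log N$. A random reshuffling contains one with probability at most $N^{1-c/2}+26\ell/(c\log N)$.*

Take $\eta=1\%$ and $\ell=7$. Daily losses are exactly exponential, and 98% of drawdowns are unaffected by the clustering. For large $N$, the largest drawdown is over three times the extrapolated size, and a thousand surrogates all fail to match it. This is the reported signature of outliers, in a market where the direction of every move is unpredictable.

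### 2.2 Variations on the null hypothesis

Let $\mathcal F_t$ be the information in $X_1,\dots,X_t$. We call a law *fair* if
$$\Pr(X_t<0\mid\mathcal F_{t-1})\le\tfrac12\quad\text{for all }t,\tag{1}$$
and *balanced* if equality always holds. No symmetry, stationarity or moment is assumed. GARCH, stochastic volatility and multifractal models are fair, with or without leverage, whenever their innovations have conditional median zero and no atom there.

A test is a function $\varphi$ of the returns with values in $[0,1]$, the probability of rejecting. It is *valid* at level $\alpha$ if $E\varphi\le\alpha$ under every fair law. Unless stated otherwise, $\alpha=2^{-k}$ with $k\ge1$ fixed.

An *alarm* is a stopping time $T\le N-k$. It defines the test
$$\varphi_T=\mathbf 1\{X_{T+1}<0,\dots,X_{T+k}<0\}.\tag{2}$$
Applying (1) $k$ times shows that $\varphi_T$ is valid. Its size is exactly $\alpha$ under every balanced law. This holds however the alarm was designed, so a wrong model can reduce the power but cannot inflate the level.

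### 2.3 A general model of a crash

The *background* $P$ is any balanced law, with conditional distributions $p_t$. A crash lasts $L$ days, $U+1,\dots,U+L$. The date $U$ is uniform on $\{0,\dots,n-1\}$, where $n=N-L-k\ge N/2$.

Given $U=u$, the conditional law of $X_{u+j}$ has a density $\rho_{u,j}$ with respect to $p_{u+j}$, for $1\le j\le L$. This density may depend on the whole past. On all other days the conditional law is $p_t$. We write $Q_u$ for the resulting law and $Q$ for the joint law of $U$ and the returns. The likelihood ratio after $j$ days of the crash is
$$\Lambda_{u,j}=\rho_{u,1}\cdots\rho_{u,j},\qquad\Lambda_{u,0}=1.$$

Let $\zeta$ be the $Q$-probability that some crash day is not a loss. Thus $\zeta=0$ for an uninterrupted drawdown. We call the crash *homogeneous* if the law of $(\Lambda_{u,j})_{j\le L}$ under $Q_u$, given $\mathcal F_u$, depends neither on $u$ nor on the past. An example is a crash that changes the law of the innovations of a GARCH process.

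The power of a test is $E_Q\varphi$. We write $\beta$ for its supremum over all valid tests.

### 2.4 A preliminary bound for short crashes

**Proposition 2.** *For any level $\alpha\in(0,1)$, any background and any crash,*
$$\beta\le2^{L-1}\big(\alpha+\sqrt{\alpha/n}\big).$$

The largest Dow Jones drawdown in Johansen and Sornette (2001), that of October 1987, lasted four days. Take $L=4$, their confidence level of 99%, and $n=25{,}000$ for a century. The bound gives $\beta<0.086$. A single four-day crash, however deep, will therefore usually be missed by every valid test at this level.

## 3 The best possible power for an arbitrary market

### 3.1 One crash

For a threshold $a>1$, let $\tau$ be the first $j\le L$ with $\Lambda_{U,j}\ge a$, and put $\tau=\infty$ if there is none. Then $R=(L-\tau)^+$ counts the crash days that remain. Define
$$\pi_r(a)=Q(\tau\le L-r),\qquad B(a)=E_Q\min(1,\alpha2^R)=\alpha+\alpha\sum_{r=1}^k2^{r-1}\pi_r(a).\tag{3}$$
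The influence of the distant past on $R$ is measured by the mixing coefficient
$$\gamma_d(a)=\frac1n\sum_u\sum_{r<k}E_P\big|Q_u(R=r\mid\mathcal F_{(u-d)^+})-Q_u(R=r)\big|.$$
For a homogeneous crash, $\gamma_0(a)=0$.

Let $T_A$ be the first day $u+j$ on which some $\Lambda_{u,j}$ reaches $A$. If there is no such day, put $T_A=N-k$. This is a window-limited form of the alarm of Page (1954).

**Theorem 1.** *For every background, every crash, all $a,A>1$ and every integer $d\ge0$,*
$$B(A)-\frac nA-\zeta\;\le\;E_Q\varphi_{T_A}\;\le\;\beta\;\le\;B(a)+\sqrt{\frac{2aL}{\alpha n}}+\sqrt{\frac d{4\alpha n}}+\frac{\gamma_d(a)}{2\alpha}.\tag{4}$$

The upper bound covers every valid test, including those that use the amplitudes, ranks or timing of the whole sample.

Suppose that $\zeta\to0$, and that one can choose $a\ll n/L$, $A\gg n$ and $d\ll n$ with $\gamma_d(a)\to0$ and $B(a)-B(A)\to0$. Then the two sides of (4) meet. The test (2) is asymptotically most powerful, and
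$$\beta=E_Q\min(1,\alpha2^R)+o(1).\tag{5}$$
The condition on $B$ holds when the log-likelihood ratio fluctuates on a scale larger than $\log(A/a)$. We verify it in section 4 and, for short crashes, in section 5.

The proof shows that every valid test is dominated by the wealth of a gambler who starts with $\alpha$ and bets on signs at even odds. Before the likelihood ratio reaches about $n/L$, the gambler cannot tell the crash from many similar episodes, and gains almost nothing. Afterwards, the wealth can at most double each day.

### 3.2 Comparison with an observer who trusts the model

Let $\beta_0$ be the best power of a test that needs level $\alpha$ only under $P$. This *oracle* power is an upper bound for any test calibrated on a class containing $P$. In particular, it bounds every exact reshuffling test when the returns are independent and identically distributed.

**Proposition 3.** *For a homogeneous crash, $a>1$ and $A\ge n/\alpha$,*
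$$\alpha+(1-\alpha)\pi_0(A)-\frac nA\;\le\;\beta_0\;\le\;\alpha+(1-\alpha)\pi_0(a)+\sqrt{\frac{2\alpha aL}n}.\tag{6}$$

The weights $\alpha2^{r-1}$ in (3) sum to $1-\alpha$. So the only difference from (6) is that $\pi_0$ is replaced by an average of $\pi_1,\dots,\pi_k$. The oracle may recognize the crash on its last day. A valid test must recognize it $k$ days earlier to be sure of rejecting, which is five days at a confidence level of 96.9%.

Now apply (6) to the sequence of signs of a crash that forces $L$ losses, with $a=2^{L+1}$. A valid test based on signs alone has power at most $\alpha+\sqrt{4\alpha L2^L/n}$. This tends to $\alpha$ if $L\le(1-\delta)\log_2N$ for some $\delta>0$.

### 3.3 Several crashes

Consider $M$ consecutive periods of $N$ days. Each contains one homogeneous crash with the same law of $(\Lambda_{u,j})$, and the dates are independent. Let $\zeta$ bound the probability of an interruption in each crash, and put $r=\lceil k/M\rceil$.

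**Theorem 2.** *There is a constant $C=C(k,M)$ such that, for all $a,A>1$,*
$$1-M\Big[1-\pi_r(A)+\frac nA+\zeta\Big]\;\le\;\beta\;\le\;1-\tfrac12\big[1-\pi_r(a)\big]^M+C\sqrt{\frac{aL}n}.$$

Suppose that $\zeta\to0$ and $\pi_r(a)-\pi_r(A)\to0$, with $a\ll n/L$ and $A\gg n$. Then $\beta\to1$ if and only if $\pi_r(a)\to1$. For example, five crashes can be certified at level $2^{-7}<1\%$ exactly when each is recognizable two days before its end.

## 4 A single test for amplified losses

### 4.1 Normalized drawdowns

Let the background have continuous conditional distribution functions $F_t$. Give each loss the score
$$\xi_t=-\log\big(2F_t(X_t)\big).$$
Under $P$, given the past and given a loss, $\xi_t$ is exponential with mean 1.

In a crash with *amplification* $\kappa>1$, every day is a loss and $\xi_t$ is exponential with mean $\kappa$. For the stretched exponential law used by Johansen and Sornette, $\xi_t=(|X_t|/\chi_t)^z$. The crash then multiplies losses by $\kappa^{1/z}$.

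This crash is homogeneous. Under $Q$, $\log\Lambda_{U,j}$ is the random walk
$$Z_j=j\log(2/\kappa)+(\kappa-1)\Gamma_j,\tag{7}$$
where $\Gamma_j$ is a sum of $j$ independent unit exponentials.

For $j$ consecutive losses with total score $S$, the log-likelihood ratio maximized over $\kappa\ge1$ is
$$G(j,S)=j\log2+jI(S/j),$$
where $I(y)=y-1-\log y$ for $y\ge1$ and $I(y)=0$ otherwise. Let $T^*$ be the first day that ends some string of consecutive losses with
$$G(j,S)\ge h:=\log N+2\log\log N.\tag{8}$$
If this has not happened by day $N-k$, put $T^*=N-k$. The rule involves neither $\kappa$ nor $L$.

Put $\bar\pi_r=\Pr(Z_{L-r}\ge\log N)$, with $\bar\pi_r=0$ for $L\le r$. Put $\varepsilon_N=\log\log N/\sqrt{\log N}$.

**Theorem 3.** *Fix $\kappa_0>1$. Uniformly over these backgrounds, all $\kappa\ge\kappa_0$ and all durations $L$,*
$$E_Q\varphi_{T^*}=\beta+O(\varepsilon_N),\qquad\beta=\alpha+\alpha\sum_{r=1}^k2^{r-1}\bar\pi_r+O(\varepsilon_N).$$
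*Moreover, $\beta_0=\alpha+(1-\alpha)\bar\pi_0+O(\varepsilon_N)$ and $\beta_0-\beta=O(\varepsilon_N+L^{-1/2})$.*

Thus one test is asymptotically uniformly most powerful. Two regimes follow from (7).

1. For fixed $\kappa$, the power rises from $\alpha$ to 1 at
$$L\sim\frac{\log N}{\log2+\kappa-1-\log\kappa},$$
as it does for the oracle. For $\kappa=5$, this duration is more than four times shorter than signs alone require.

2. For fixed $L$ and $(\log N)/\kappa\to\theta\in(0,\infty)$, let $K$ be Poisson with mean $\theta$. Then $\bar\pi_r\to\Pr(\Gamma_{L-r}\ge\theta)=\Pr(K<L-r)$, so
$$\beta\to E\min\big(1,\alpha2^{(L-1-K)^+}\big),\qquad\beta_0\to\alpha+(1-\alpha)\Pr(K<L).$$
For such short and violent crashes, the loss of power is unavoidable.

### 4.2 Robustness to estimating the distributions

The scores can be learned from the first $N_0$ days. Fix a cap $c>0$, and let $\hat\xi_t$ be an estimate computed from $X_1,\dots,X_t$.

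**Proposition 4.** *Suppose that, with $Q$-probability at least $1-\eta$, every loss after day $N_0$ satisfies*
$$|\min(\hat\xi_t,c)-\min(\xi_t,c)|\le1/\log N.\tag{9}$$
*Apply (8) to the scores $\min(\hat\xi_t,c)$ of the days after $N_0$. The resulting test is valid, and its power is at least*
$$\beta-O(\varepsilon_N)-\eta-N_0/n-2e^{-c/\kappa}\log N.$$
*The last term can be dropped if $c\ge2\log N$.*

Appendix C verifies (9) in two cases.

1. **Independent returns with an unknown continuous law of median zero.** Use the empirical distribution of the first $\lceil N/\log N\rceil$ days, with $c=\frac13\log N$. The test has the oracle's asymptotic power for all $L$ and all $\kappa_0\le\kappa\le\log N/(6\log\log N)$. So reshuffling has no advantage here, even though its own null hypothesis describes the background.

2. **Stretched exponential losses with leverage.** Let $\chi_t^2$ be a linear combination, with positive coefficients, of 1 and finitely many past squared gains and losses. Suppose that $N_0=o(N)$ days give $z$ and the coefficients with relative error $N^{-\delta}$, for some $\delta>0$, with probability tending to one. With $c=2\log N$, the test is asymptotically most powerful for all $L$ and all $\kappa\ge\kappa_0$.

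## 5 Drawdowns interrupted by rises: the Gaussian case

A long decline usually contains some rising days. To cover this, let $X_t=\sigma_t\epsilon_t$, where $\sigma_t>0$ is a given function of the past and the $\epsilon_t$ are independent standard normals. During the crash, their mean is $-\mu$. We place the crash at the classical detection boundary:
$$b=\sqrt{2\log(n/L)}\to\infty,\qquad\mu\sqrt L=b+x,\qquad x\text{ fixed}.$$

**Theorem 4.** *Let $L/b\to\lambda\in[0,\infty]$, and let $\Phi$ be the normal distribution function. Then*
$$\beta\to\alpha+\alpha\sum_{r=1}^k2^{r-1}\,\Phi\Big(x-\frac r{2\lambda}\Big),\qquad\beta_0\to\alpha+(1-\alpha)\Phi(x).$$
*Hence $\beta_0-\beta\to0$ if and only if $L/b\to\infty$. If $L/b\to0$, then $\beta\to\alpha$.*

When $L\gg b$, a test valid under all fair laws therefore recovers the oracle's entire limiting power curve, which is finer than the first-order boundary. The test again follows an alarm by a sign test, but over a longer stretch. It uses $L$ and $\sigma_t$, and only its power depends on these being correct.

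## 6 Summary and discussion

We have asked when a large drawdown demonstrates that losses persist. The findings are as follows.

1. Departure from an exponential fit and from reshuffled data can result from volatility clustering alone.
2. An alarm followed by $k$ losses is a valid test at level $2^{-k}$, whatever the volatility does.
3. No valid test exceeds the bound (4). Under the stated conditions, this simple test attains it.
4. The cost relative to an oracle is $k$ days for one crash, and $\lceil k/M\rceil$ days each for $M$ crashes. In the families of sections 4 and 5, it vanishes for long crashes and is unavoidable for short ones.

These results have limits. We have analyzed no price series, so we neither confirm nor refute persistence in the markets studied by Johansen and Sornette. Proposition 2 concerns one crash and does not rule out evidence pooled over several. The rate $\varepsilon_N$ is slow, although validity and the bounds (4) hold at every sample size. Rejecting (1) shows that direction is predictable, which need not imply an arbitrage.

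For risk management, a model of independent returns can understate drawdowns whether the cause is clustering or persistence. The two causes call for different corrections, one to the forecast of scale and one to the forecast of direction. A rejection by (2) is evidence that the first correction is not enough.

It remains to find the exact power when the two sides of (4) do not meet, and when the number of crashes grows with the sample.

## Appendix A: Drawdowns of the reshuffled series

A given block is frozen, consists of losses and has total loss above $c\log N$ with probability $\eta2^{-\ell}N^{-c/\ell}$. There are $\lfloor N/\ell\rfloor$ independent blocks and $c<\ell$. So such a block occurs with probability tending to one.

After reshuffling, the signs are still fair coins independent of the amplitudes. Consider $j$ given consecutive positions. The probability that two of them come from the same block is at most $\ell j^2/N$. If none do, their total amplitude has the law of $\Gamma_j$. In any case, its mean given the permutation is $j$, so it exceeds $y$ with probability at most $j/y$.

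Summing over starting days and durations, a drawdown deeper than $y$ has probability at most
$$N\sum_{j\ge1}2^{-j}\Big[\Pr(\Gamma_j>y)+\frac{\ell j^3}{Ny}\Big]=Ne^{-y/2}+\frac{26\ell}y.$$
Taking $y=c\log N$ proves Proposition 1. ∎

## Appendix B: The power of valid tests

### B.1 Every valid test is dominated by a bet on signs

The following lemma is an instance of the duality between tests and martingales [Ville (1939); Shafer and Vovk (2001); Ramdas et al. (2020)]. In this language, (2) is the bold play of Dubins and Savage (1965). We prove the version that we need. Put $s_t=1$ for a loss and $s_t=-1$ otherwise.

**Lemma.** *Let $P$ be balanced, and let $\varphi$ be valid at level $\alpha\in(0,1)$. There are $\mathcal F_{t-1}$-measurable stakes $H_t$ such that $W_t=\alpha+\sum_{i\le t}H_is_i$ satisfies, $P$-almost surely,*
$$0\le W_t\le1,\qquad W_t\le2W_{t-1},\qquad W_N\ge\varphi.$$
*Moreover, $\sum_tE_PH_t^2\le\alpha$.*

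*Proof.* Choose versions of the $p_t$ that give mass $1/2$ to losses for every past. Put $V_N=\varphi$ and work backwards. For a fixed past, let $V^+_{t-1}$ and $V^-_{t-1}$ be the $p_t$-essential suprema of $V_t$ over $s_t=1$ and over $s_t=-1$. They are measurable, being limits of $L^p$ norms. Put $V_{t-1}=(V^+_{t-1}+V^-_{t-1})/2$.

Fix $\delta>0$ and define a law $P'$ as follows. Toss a fair coin for $s_t$. Then draw $X_t$ from $p_t$, conditioned on this sign and on $V_t>V^\pm_{t-1}-\delta$. This law is balanced, and $E_{P'}\varphi\ge V_0-N\delta$. Validity therefore gives $V_0\le\alpha$.

Start from $W_0=\alpha$. Given $V_{t-1}\le W_{t-1}\le1$, let $\vartheta=(1-W_{t-1})/(1-V_{t-1})\in[0,1]$, with $0/0=0$. Set
$$W_t=1-\vartheta\,(1-V^\pm_{t-1})\quad\text{according as }s_t=\pm1.$$
These two values lie in $[0,1]$ and average to $W_{t-1}$. This defines $H_t$ and gives $W_t\le2W_{t-1}$. Also $W_t\ge V^\pm_{t-1}\ge V_t$ almost surely, and we stop betting on the null set where this fails. Finally, $\sum_tE_PH_t^2=\mathrm{Var}_PW_N\le\alpha$. ∎

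Since $Q_u\ll P$, the pathwise statements also hold under $Q_u$. Signs are fair after the crash, so
$$E_{Q_u}[W_N\mid\mathcal F_{u+L}]=W_{u+L}.\tag{10}$$

*Proof of Proposition 2.* We have $W_{u+L}\le2^{L-1}(W_u+|H_{u+1}|)$. The right side is $\mathcal F_u$-measurable, so it has the same mean under $Q_u$ as under $P$. Use (10), average over $u$ and apply the Cauchy–Schwarz inequality. ∎

### B.2 Little is gained before the crash is located

Let $\bar\tau=\min(\tau,L)=L-R$ and $Y=W_{U+\bar\tau}-W_U$. We show that
$$E_QY^+\le\sqrt{8aL\alpha/n}.\tag{11}$$
The change of measure below is of the kind used for detection delays by Lai (1998). Here it is applied to the gambler's stakes.

Fix $u$ and $\delta>0$. Let $\nu$ be the first $j\le L$ such that
$$W_{u+j-1}-W_u+|H_{u+j}|>\delta,$$
with $\nu=\infty$ if there is none. If $Y>\delta$, then $\nu\le\bar\tau$. The event $\{\nu=j,\ \bar\tau\ge j\}$ belongs to $\mathcal F_{u+j-1}$, and on it $\Lambda_{u,j-1}<a$. Summing over $j$ gives
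$$Q_u(Y>\delta)\le a\,P(\nu\le L).$$

Under $P$, the bet on day $u+\nu$ is won with conditional probability at least $1/2$. In that case $W_{u+\nu}-W_u>\delta$. Kolmogorov's maximal inequality then gives
$$P(\nu\le L)\le2P\Big(\max_{j\le L}(W_{u+j}-W_u)>\delta\Big)\le\frac2{\delta^2}\sum_{j=1}^LE_PH_{u+j}^2.$$
Each day belongs to at most $L$ of these windows. Averaging over $u$ yields $Q(Y>\delta)\le D/\delta^2$, with $D=2aL\alpha/n$. Since $\int_0^\infty\min(1,D/\delta^2)\,d\delta=2\sqrt D$, we obtain (11).

### B.3 Proof of Theorem 1

*Upper bound.* Put $v=(U-d)^+$. Wealth at most doubles each day, so
$$W_{U+L}\le2^R\big(W_v+|W_U-W_v|+Y^+\big).$$
We use this when $R<k$, and $W_{U+L}\le1$ otherwise. By (10),
$$E_Q\varphi\le Q(R\ge k)+E_Q[2^RW_v;\,R<k]+2^{k-1}\big(E_Q|W_U-W_v|+E_QY^+\big).$$
Up to day $u$, the laws $Q_u$ and $P$ agree. Each day lies in at most $d$ of the intervals $(v,u]$, so $E_Q|W_U-W_v|\le\sqrt{d\alpha/n}$.

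Next condition on $\mathcal F_v$ under each $Q_u$. Since $0\le W_v\le1$ and $E_PW_v=\alpha$,
$$E_Q[2^RW_v;\,R<k]\le\alpha E_Q[2^R;\,R<k]+2^{k-1}\gamma_d(a).$$
Combining these bounds with (11) and $2^{k-1}=1/(2\alpha)$ gives the right side of (4).

*Lower bound.* Let $T$ be any alarm. Call a day good if it is a loss or a crash day. Suppose that $m$ of the days $T+1,\dots,T+k$ are crash days. Given $U$ and $\mathcal F_T$, all $k$ days are good with probability
$$2^{m-k}=\alpha+\alpha\sum_{r=1}^k2^{r-1}\mathbf 1\{m\ge r\}.$$
In that case the test rejects, unless some crash day is not a loss. Moreover, $U\le T\le U+L-r$ implies $m\ge r$. Hence
$$E_Q\varphi_T\ge\alpha+\alpha\sum_{r=1}^k2^{r-1}Q(U\le T\le U+L-r)-\zeta.\tag{12}$$

Each $(\Lambda_{u,j})_j$ is a nonnegative $P$-martingale starting at 1. It therefore reaches $A$ with probability at most $1/A$, and so $Q(T_A<U)\le n/A$. With threshold $A$, we also have $T_A\le U+\tau$. Thus
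$$Q(U\le T_A\le U+L-r)\ge\pi_r(A)-n/A,\tag{13}$$
and (12) gives the left side of (4). ∎

### B.4 Proof of Proposition 3

The upper bound uses the usual truncated second moment. Let $g_u=\Lambda_{u,L}\mathbf 1\{\max_j\Lambda_{u,j}<a\}$, and let $\bar g$ be its average over $u$. By homogeneity, $E_P[g_u\mid\mathcal F_u]=1-\pi_0(a)$. Hence $g_u$ and $g_{u'}$ are uncorrelated when $|u-u'|\ge L$. Since $E_Pg_u^2\le a$, we get $\mathrm{Var}_P\,\bar g\le2aL/n$. If $E_P\varphi\le\alpha$, then
$$E_Q\varphi\le\pi_0(a)+E_P[\varphi\bar g]\le\pi_0(a)+\alpha\big(1-\pi_0(a)\big)+\sqrt{2\alpha aL/n}.$$
For the lower bound, reject if some $\Lambda_{u,j}$ reaches $A$, and otherwise reject with probability $\alpha-n/A$. ∎

### B.5 Proof of Theorem 2

Raise the alarm $T_A$ in each period, and reject if every alarm is followed by $r$ losses. This test is valid because $Mr\ge k$. Inequality (13) and a union bound give its power.

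For the upper bound, apply the Lemma to all $MN$ days. Let $R_i$ be the value of $R$ in period $i$, and put $q=1-\pi_r(a)$. Define
$$D_i=\{R_1<r,\dots,R_i<r\},\qquad e_i=E_Q[W_{iN};D_i].$$
Given the earlier periods and their crash dates, period $i$ follows the one-crash model. Under its background, $W$ is a martingale in $[0,1]$, so (11) holds with $\alpha$ replaced by 1. Homogeneity and (10) give
$$e_i\le2^{r-1}\big(q\,e_{i-1}+\sqrt{8aL/n}\big),\qquad e_0=\alpha.$$
Since $M(r-1)\le k-1$, iteration yields $e_M\le q^M/2+C\sqrt{aL/n}$. Finally, $Q(D_M)=q^M$ and $E_Q\varphi\le1-Q(D_M)+e_M$. ∎

## Appendix C: Amplified losses

Throughout, $N$ is large and constants depend only on $k$ and $\kappa_0$.

### C.1 Fluctuations of the likelihood ratio

The independent increments of $Z$ satisfy $E_Qe^{-(Z_{j+1}-Z_j)}\le1$. Applying Markov's inequality after the first passage above $y$ gives, for $v>0$,
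$$Q(Z_m\ge y)\le Q\big(\max_{j\le m}Z_j\ge y\big)\le Q(Z_m\ge y-v)+e^{-v}.\tag{14}$$

By Stirling's formula, the density of $\Gamma_m$ at $g$ is at most $\min(m^{-1/2},g^{-1/2})$. Consider the density of $Z_m$ at a point $y>0$.

- If $m\ge y$, it is at most $1/((\kappa-1)\sqrt y)$.
- If $m<y$, then (7) gives $g\ge(1-\log2)\,y/(\kappa-1)$. The density is then at most $[(1-\log2)(\kappa-1)y]^{-1/2}$.

In both cases it is $O(y^{-1/2})$, uniformly in $m$ and $\kappa\ge\kappa_0$. Take $v=\log\log N$ in (14). For $|y-\log N|\le3\log\log N$, we obtain
$$Q(Z_{L-r}\ge y)=\bar\pi_r+O(\varepsilon_N),\qquad\pi_r(e^y)=\bar\pi_r+O(\varepsilon_N).\tag{15}$$

### C.2 Proof of Theorem 3

Let $J=\lfloor2\log N\rfloor$, and consider the alarm (8) with any threshold $h'\in[h-2,h+2]$. Any $J$ consecutive losses set it off, so only strings with $j\le J$ matter.

Under $P$, a given string of $j$ days consists of losses with probability $2^{-j}$. Its total score then has the law of $\Gamma_j$. Chernoff's bound gives $\Pr(jI(\Gamma_j/j)\ge y)\le e^{-y}$. The string therefore sets off the alarm with probability at most $e^{-h'}$. Hence an alarm before day $U$ has probability at most $NJe^{-h'}=O(1/\log N)$.

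For the first $j$ crash days, $G(j,S)\ge Z_j$. Thus $Z_{L-r}\ge h'$ implies an alarm by day $U+L-r$. By (12) and (15),
$$E_Q\varphi_{T^*}\ge\alpha+\alpha\sum_{r=1}^k2^{r-1}\bar\pi_r-O(\varepsilon_N).$$
The lower bound on $\beta_0$ follows from (6) with $A=e^h$.

If $L\le J+k$, take $a=N/(\log N)^2$ and $d=0$ in (4) and (6). The error terms are $O((\log N)^{-1/2})$, and (15) gives the matching upper bounds. If $L>J+k$, then $E_Qe^{-Z_m}=2^{-m}$ gives $1-\bar\pi_r\le N2^{-J}=O(\varepsilon_N)$ for $0\le r\le k$. The upper bounds are then trivial.

It remains to compare $\beta_0$ with $\beta$. For $L>r$, the density of $Z_{L-r}$ is everywhere at most $1/((\kappa-1)\sqrt{L-r})$. The independent increment $Z_L-Z_{L-r}$ has mean absolute value $O(\kappa-1)$. Hence $|\bar\pi_0-\bar\pi_r|=O(L^{-1/2})$ for $r\le k$. ∎

### C.3 Estimated scores

*Proof of Proposition 4.* Validity holds because the alarm is still a stopping time.

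The function $G$ is nondecreasing and 1-Lipschitz in $S$. When (9) holds, it changes by at most $J/\log N\le2$ on each string that matters. The estimated alarm therefore lies between the alarms built from the true capped scores, after day $N_0$, with thresholds $h-2$ and $h+2$.

Capping cannot make an alarm earlier. It affects the argument of C.2 only if one of the first $J$ crash days has a score above $c$. This has probability at most $Je^{-c/\kappa}$. If $c\ge2\log N$, such a day sets off the alarm by itself, so the cap has no effect. Finally, $Q(U<N_0)\le N_0/n$. The argument of C.2 now applies. ∎

*The first case of section 4.2.* The Dvoretzky–Kiefer–Wolfowitz inequality [Massart (1990)] states that $\Pr(\sup|\hat F-F|>y)\le2e^{-2N_0y^2}$. Take $y=N^{-1/2}\log N$. The capped score is $-\log\max(2F,N^{-1/3})$, so its error is at most $2N^{-1/6}\log N$. Thus (9) holds with $\eta\le2N^{-2}+N_0/n$. In the stated range of $\kappa$, the last term in Proposition 4 is at most $2/\log N$.

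In that range, $\beta_0-\beta\to0$ uniformly in $L$. For $L\to\infty$, this is Theorem 3. For bounded $L$, we have $\bar\pi_0\to0$, because $\kappa=o(\log N)$.

*The second case.* Since the coefficients are positive, $\hat\chi_t/\chi_t=1+O(N^{-\delta})$ on every path. Also
$$\hat\xi_t=(\chi_t/\hat\chi_t)^{\hat z}\,\xi_t^{\hat z/z}.$$
For $\xi_t\le2c$, this gives $|\hat\xi_t-\xi_t|=O(N^{-\delta}\log^2N)$. For larger $\xi_t$, both scores exceed the cap. Hence (9) holds.

## Appendix D: Gaussian drift bursts

Under $Q$, $Z_m=\log\Lambda_{U,m}$ is normal with mean $m\mu^2/2$ and variance $m\mu^2$, and (14) still holds. For $L>r$, put $y_r=\mu\sqrt{L-r}$. Then
$$Q(Z_{L-r}\ge y)=\Phi\Big(\frac{y_r^2-2y}{2y_r}\Big).$$
We have $y_0-b=x$, and $y_r-b\to x-r/(2\lambda)$ for $r\ge1$. Take $v=\log b$ in (14). For any threshold $c$ with $\log c=b^2/2+o(b)$, we obtain
$$\pi_0(c)\to\Phi(x),\qquad\pi_r(c)\to\Phi\big(x-r/(2\lambda)\big).\tag{16}$$
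When $\lambda=0$, the last limit is zero, including along any subsequence with $L\le r$.

The choice $a=n/(Lb)$, $d=0$ in (4) and (6) now proves both upper bounds.

*The case $\lambda<\infty$.* Take $A=nb$. Since $L=O(b)$, we have $\log A=b^2/2+o(b)$, so (16) applies. Also $\mu^2$ is at least a constant times $b$, so $\zeta\le L\Phi(-\mu)\to0$. The lower bounds in (4) and (6) therefore match the upper bounds.

*The case $\lambda=\infty$.* Put
$$w=\Big\lceil\frac{L/b}{\sqrt{\min(b,L/b)}}\Big\rceil.$$
Then $w\to\infty$, $wb^2/L\to\infty$ and $wb/L\to0$. Consider the windows $(iw,\ iw+L-2w]$ for $0\le i\le\lceil(n-1)/w\rceil$. Let $T$ be the end of the first window on which
$$-\frac1{\sqrt{L-2w}}\sum_t\frac{X_t}{\sigma_t}\ \ge\ b+b^{-1/2},$$
and put $T=N-w$ if there is none. Apply the one-sided binomial test, randomized to have exact level $\alpha$, to the number of losses on days $T+1,\dots,T+w$. Under (1), this number is stochastically smaller than a binomial with parameters $(w,1/2)$. The test is therefore valid.

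Eventually there are at most $3n/w\le3b^2e^{b^2/2}$ windows. Hence
$$Q(T<U)\le3b^2e^{b^2/2}\,e^{-(b+b^{-1/2})^2/2}\le3b^2e^{-\sqrt b}\to0.$$
The first window with $iw\ge U$ lies inside the crash and ends before day $U+L-w$. Its statistic is normal with variance 1 and mean $\mu\sqrt{L-2w}=b+x-o(1)$. Thus
$$Q(U\le T\le U+L-w)\ge\Phi(x)-o(1).$$

On this event, the next $w$ days are independent losses with probability $\Phi(\mu)$ each. Since $w\min(1,\mu^2)\to\infty$, the binomial test rejects with probability tending to one. Off this event, each day is a loss with conditional probability at least $1/2$, so the test rejects with probability at least $\alpha$. Therefore
$$\beta_0\ge\beta\ge\alpha+(1-\alpha)\Phi(x)-o(1).$$
This proves the two limits. They coincide only for $\lambda=\infty$, and the equivalence in Theorem 4 follows by passing to subsequences. ∎

## References

Arias-Castro, E., R.M. Castro, E. Tánczos and M. Wang, 2018, Distribution-free detection of structured anomalies: permutation and rank-based scans, Journal of the American Statistical Association 113, 789-801.

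Bhattacharyya, S. and A. Ramdas, 2026, Optimal distribution-free sequential change detection with conformal martingales, arXiv:2609.27179.

Campbell, B. and J.-M. Dufour, 1995, Exact nonparametric orthogonality and random walk tests, Review of Economics and Statistics 77, 1-16.

Christensen, K., R. Oomen and R. Renò, 2022, The drift burst hypothesis, Journal of Econometrics 227, 461-497.

Cont, R., 2001, Empirical properties of asset returns: stylized facts and statistical issues, Quantitative Finance 1, 223-236.

Coudin, E. and J.-M. Dufour, 2009, Finite-sample distribution-free inference in linear median regressions under heteroscedasticity and non-linear dependence of unknown form, Econometrics Journal 12, S19-S49.

Dubins, L.E. and L.J. Savage, 1965, How to Gamble If You Must, McGraw-Hill.

Dufour, J.-M. and A. Taamouti, 2010, Exact optimal inference in regression models under heteroskedasticity and non-normality of unknown form, Computational Statistics and Data Analysis 54, 2532-2553.

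Dümbgen, L. and V.G. Spokoiny, 2001, Multiscale testing of qualitative hypotheses, Annals of Statistics 29, 124-152.

Filimonov, V. and D. Sornette, 2015, Power law scaling and "Dragon-Kings" in distributions of intraday financial drawdowns, Chaos, Solitons and Fractals 74, 27-45.

Janczura, J. and R. Weron, 2012, Black swans or dragon-kings? A simple test for deviations from the power law, European Physical Journal Special Topics 205, 79-93.

Johansen, A. and D. Sornette, 2001, Large stock market price drawdowns are outliers, Journal of Risk 4 (2), 69-110; arXiv:cond-mat/0010050.

Johansen, A., D. Sornette and O. Ledoit, 1999, Predicting financial crashes using discrete scale invariance, Journal of Risk 1 (4), 5-32.

Lai, T.L., 1998, Information bounds and quick detection of parameter changes in stochastic systems, IEEE Transactions on Information Theory 44, 2917-2929.

Luger, R., 2003, Exact non-parametric tests for a random walk with unknown drift under conditional heteroscedasticity, Journal of Econometrics 115, 259-276.

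Martinez-Taboada, D. and A. Ramdas, 2026, Gaussian-efficient testing by betting on the mean of bounded data, arXiv:2608.21694.

Massart, P., 1990, The tight constant in the Dvoretzky-Kiefer-Wolfowitz inequality, Annals of Probability 18, 1269-1283.

Page, E.S., 1954, Continuous inspection schemes, Biometrika 41, 100-115.

Pisarenko, V.F. and D. Sornette, 2012, Robust statistical tests of Dragon-Kings beyond power law distributions, European Physical Journal Special Topics 205, 95-115.

Ramdas, A., J. Ruf, M. Larsson and W. Koolen, 2020, Admissible anytime-valid sequential inference must rely on nonnegative martingales, arXiv:2009.03167.

Shafer, G. and V. Vovk, 2001, Probability and Finance: It's Only a Game!, Wiley.

Sharpnack, J. and E. Arias-Castro, 2016, Exact asymptotics for the scan statistic and fast alternatives, Electronic Journal of Statistics 10, 2641-2684.

Sornette, D., 2009, Dragon-kings, black swans and the prediction of crises, arXiv:0907.4290.

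Ville, J., 1939, Étude critique de la notion de collectif, Gauthier-Villars.

Walther, G. and A. Perry, 2022, Calibrating the scan statistic: finite sample performance versus asymptotics, Journal of the Royal Statistical Society B 84, 1608-1639.

Wheatley, S. and D. Sornette, 2015, Multiple outlier detection in samples with exponential and Pareto tails: redeeming the inward approach and detecting dragon kings, arXiv:1507.08689.
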